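\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cord}{\textup{(c$_{\mathrm{o}}$)}}
\newcommand{\dord}{\textup{(d$_{\mathrm{o}}$)}}

\begin{document}
\title[The noncommutative extended de Finetti theorem]
{A short proof of the noncommutative extended de Finetti theorem}
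\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 60G09}
\keywords{De Finetti theorem, spreadability, tail algebra, conditional
independence, partial shifts}

\begin{abstract}
K\"ostler's de Finetti theorem says that a spreadable sequence of
noncommutative random variables is fully independent over its tail algebra,
and that the converse implications known from classical probability break
down. We give an elementary proof of the whole theorem.

Independence is obtained by observing that one sequence of inner products,
formed with the fixed-space projections of the partial shifts, is constant.
No ergodic theorem, no bilateral extension and no endomorphism of the von
Neumann algebra is needed. All the counterexamples come from a single family
of unitaries commuting up to cube roots of unity.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
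\section*{Introduction and main result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A symmetry of the law of an infinite random sequence can force its terms to be
conditionally independent. De Finetti discovered this for invariance under
permutations, and Ryll-Nardzewski \cite{RN57} showed that invariance under
passage to subsequences is enough. Together their results give the following
statement; see \cite[Theorem 1.1]{Kal05}.

\begin{Theorem}
For an infinite sequence of random variables with values in a standard Borel
space, being exchangeable, being spreadable and being conditionally i.i.d.\ are
equivalent properties.
\end{Theorem}

Operator algebraic versions go back to St{\o}rmer's description of the
symmetric states on infinite tensor products \cite{Sto69}. K\"ostler
\cite{Kos10} found what remains true when no commutation relations at all are
imposed on the random variables. His theorem is the subject of this note.

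Let $\cM$ be a von Neumann algebra with a faithful normal state $\psi$, and let
$\scrI=(\iota_i)_{i\in\Nset_0}$ be a sequence of random variables
$\iota_i\colon(\cA_0,\varphi_0)\to(\cM,\psi)$. These terms and the
distributional symmetries are defined in Section~\ref{sec:prelim}. For
$I\subset\Nset_0$ put
\[
\cM_I:=\bigvee_{i\in I}\iota_i(\cA_0),\qquad
\cM^\tail:=\bigcap_{n\ge0}\cM_{[n,\infty)},
\]
and let $E$ be the $\psi$-preserving conditional expectation onto $\cM^\tail$.
The sequence is \emph{full $\cM^\tail$-independent} if
\begin{equation}\label{eq:indep}
E(xy)=E(x)E(y)\qquad
(x\in\cM^\tail\vee\cM_I,\ y\in\cM^\tail\vee\cM_J)
\end{equation}
for all disjoint $I,J\subset\Nset_0$. It is \emph{order
$\cM^\tail$-independent} if \eqref{eq:indep} holds whenever one of $I,J$ lies
entirely to the left of the other.

\begin{Theorem}[{\cite[Theorem 0.2]{Kos10}}]\label{thm:main}
Among the following properties of a random sequence $\scrI$,
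\begin{enumerate}
\item[\textup{(a)}] exchangeability,
\item[\textup{(b)}] spreadability,
\item[\textup{(c)}] stationarity together with full $\cM^\tail$-independence,
\item[\textup{(d)}] full $\cM^\tail$-independence,
\item[\cord] stationarity together with order $\cM^\tail$-independence,
\item[\dord] order $\cM^\tail$-independence,
\end{enumerate}
the implications
\[
\begin{matrix}
\textup{(a)}&\Rightarrow&\textup{(b)}&\Rightarrow&\textup{(c)}
 &\Rightarrow&\textup{(d)}\\
&&&&\Downarrow&&\Downarrow\\
&&&&\cord&\Rightarrow&\dord
\end{matrix}
\]
hold. None of the four horizontal arrows can be reversed.
\end{Theorem}

The difficulty lies in (b) $\Rightarrow$ (c), and it has two sources. First,
$I$ and $J$ may interlace, and then spreadability does not permit translating
one set away from the other. In \cite{Kos10} this is overcome by extending the
partial shifts to endomorphisms, lifting spreadability from $\psi$ to $E$, and
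proving a mean ergodic theorem for growing products of suitably displaced
Ces\`aro means (Lemmas 7.6, 8.5, 8.6 and Theorem 8.4 there; we use the
numbering of the arXiv version). Second, the tail algebra has to be adjoined
to $\cM_I$ and $\cM_J$, with which it need not commute. This is a separate
result, \cite[Theorem 4.2]{Kos10}, proved by Kaplansky approximations inside
K\"ummerer's bilateral extension of the process.

The proof given here removes both difficulties at once. Raising all indices
$\ge n$ by one defines an isometry $V_n$ of the GNS space of the sequence. Let
$P_n$ be the projection onto its fixed vectors, and let $\Omega$ be the cyclic
vector. For $x,y$ as in \eqref{eq:indep} consider
\[
c_n:=\ip{x^*\Omega}{P_ny\Omega}=\ip{P_nx^*\Omega}{y\Omega}.
\]
This sequence starts at $\psi(xE(y))$ and converges to $\psi(xy)$. Now $P_n$
and $P_{n+1}$ agree on vectors which do not involve the index $n$. Tail
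elements involve no index, so each $n$ is missing from $x$ or from $y$. Hence
$(c_n)$ is constant, and \eqref{eq:indep} follows.

The objects in this argument are known. Partial shifts appear in \cite{Kos10}
and are studied systematically by Evans, Gohm and K\"ostler in \cite{EGK17}.
K\"ostler, Krishnan and Wills \cite{KKW23} obtain commuting squares from towers
of fixed point algebras, more generally for the Thompson monoid. Closest to
this note is \cite[Section 2]{EGK26}, where partial shifts are treated as
Hilbert space isometries and the relations $P_{n+1}V_i=V_iP_n$ for $i\le n$ (in
our notation) are derived from the mean ergodic theorem. Our
Lemma~\ref{lem:proj}(iii) is equivalent to the case $i=n$. For classical
sequences, ergodic limits of the same isometries are used by Hutchcroft, Monod
and Tamuz \cite[Section 6]{HMT25}. Our identification of $P_0$, and the weak
convergence argument behind it, adapt \cite[Proposition 7.3]{Kos10}. Finally,
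Del Vecchio and Rossi \cite[Theorem 6.3]{DR26} extend K\"ostler's factorization
to non-faithful states, working in the GNS representation of the bilateral
extension; see Section~\ref{sec:outlook}. What we contribute, and have not seen
elsewhere, is the deduction of \eqref{eq:indep} from the constancy of $(c_n)$.
No result of the papers just mentioned is used in our proofs.

Section~\ref{sec:prelim} fixes the definitions and disposes of the immediate
implications.

Section~\ref{sec:examples} shows that the horizontal arrows cannot be reversed.
For two of them, \cite{Kos10} refers to the work on braid group representations
in \cite{GK09}. Here a single moment of order four settles all the cases.

Section~\ref{sec:proof} proves (b) $\Rightarrow$ (c). It can be read directly
after Section~\ref{sec:prelim}.

Section~\ref{sec:outlook} records two by-products, which are not needed for
Theorem~\ref{thm:main}.

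%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of \cite{Kos10}. In particular, $\psi$ need not be a trace
and the random variables need not generate $\cM$.

\begin{Definition}
A \emph{probability space} $(\cM,\psi)$ is a von Neumann algebra with separable
predual, equipped with a faithful normal state. A \emph{random variable}
$\iota\colon(\cA_0,\varphi_0)\to(\cM,\psi)$ between probability spaces is an
injective $*$-homomorphism such that $\psi\circ\iota=\varphi_0$ and
$\iota(\cA_0)$ is the range of a $\psi$-preserving conditional expectation. A
\emph{random sequence} is a sequence $\scrI=(\iota_i)_{i\in\Nset_0}$ of random
variables with common domain and codomain.
\end{Definition}

Random variables are unital, because $\psi(1-\iota(1))=0$. Takesaki's theorem
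\cite[Theorem IX.4.2]{Tak03} states that a von Neumann subalgebra is the range
of a $\psi$-preserving conditional expectation exactly when it is globally
invariant under the modular group of $\psi$. This condition is automatic for a
trace, and it passes to joins and intersections. So the map $E$ in
\eqref{eq:indep} exists. We use only that $E\colon\cM\to\cM^\tail$ is an
$\cM^\tail$-bimodule map with $\psi\circ E=\psi$.

\begin{Definition}
A \emph{monomial} with indices $\ii\colon\{1,\dots,r\}\to\Nset_0$ and entries
$\aaa\in\cA_0^r$ is a product
\[
\iota[\ii;\aaa]:=\iota_{\ii(1)}(a_1)\cdots\iota_{\ii(r)}(a_r).
\]
A map $f\colon\Nset_0\to\Nset_0$ \emph{preserves the distribution} of $\scrI$
if $\psi(\iota[f\circ\ii;\aaa])=\psi(\iota[\ii;\aaa])$ for all $r,\ii,\aaa$.
The sequence is \emph{exchangeable} if all finite permutations have this
property, \emph{spreadable} if all strictly increasing maps have it, and
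\emph{stationary} if all translations $i\mapsto i+k$, $k\ge0$, have it.
\end{Definition}

\begin{Notation}
We let $\cM$ act on its GNS space, with cyclic vector $\Omega$ and inner
product $\ip{x\Omega}{y\Omega}=\psi(x^*y)$, and put
\[
\cH_I:=\overline{\cM_I\Omega},\qquad \cH:=\cH_{\Nset_0}.
\]
Here $\cM_\emptyset=\Cset1$. For $I\neq\emptyset$ the monomials with indices in
$I$ span a strongly dense unital $*$-subalgebra of $\cM_I$. Hence the
corresponding \emph{monomial vectors} $\iota[\ii;\aaa]\Omega$ are total in
$\cH_I$.
\end{Notation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the immediate implications]
On any finite set, a strictly increasing map agrees with some finite
permutation. This gives (a) $\Rightarrow$ (b). Translations are strictly
increasing, so (b) implies stationarity. The vertical arrows hold because a set
lying to the left of another is disjoint from it. The implications
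(c) $\Rightarrow$ (d) and \cord{} $\Rightarrow$ \dord{} only discard
stationarity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted commutation relations separate the conditions}
\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Theorem}\label{thm:examples}
Among the full $\cM^\tail$-independent random sequences there is
\begin{enumerate}
\item[\textup{(i)}] one which is spreadable and not exchangeable;
\item[\textup{(ii)}] one which is stationary and not spreadable;
\item[\textup{(iii)}] one which is not stationary.
\end{enumerate}
\end{Theorem}

This is the last assertion of Theorem~\ref{thm:main}: (i) refutes
(b) $\Rightarrow$ (a), (ii) refutes (c) $\Rightarrow$ (b), and (iii) refutes
both (d) $\Rightarrow$ (c) and \dord{} $\Rightarrow$ \cord.

Let $q$ be a primitive cube root of unity, and let
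$G=\bigoplus_{i\in\Nset_0}\Zset/3\Zset$, with standard generators $e_i$. Fix a
set $\Gamma$ of pairs $(i,j)\in\Nset_0^2$ with $i<j$. Define a bilinear form on
$G$ and unitaries on $\ell^2(G)$ by
\[
\beta(g,h):=\sum_{(i,j)\in\Gamma}g(i)h(j),\qquad
W_g\delta_h:=q^{\beta(g,h)}\delta_{g+h}.
\]
Then $W_gW_h=q^{\beta(g,h)}W_{g+h}$, so the $W_g$ span a unital $*$-algebra.
Let $\cM$ be its weak closure and $\psi$ the vector state of $\delta_0$. We
have
\begin{equation}\label{eq:moments}
\psi(W_{g_1}\cdots W_{g_r})=
\begin{cases}
q^{\sum_{k<l}\beta(g_k,g_l)}&\text{if }g_1+\dots+g_r=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Since $\beta(g,-g)=\beta(-g,g)$, the case $r=2$ shows that $\psi$ is a trace.
It is faithful, because $\|x\delta_g\|^2=\psi(W_g^*x^*xW_g)=\psi(x^*x)$ for
every $g$.

The unitaries $u_i:=W_{e_i}$ satisfy $u_i^3=1$ and $\psi(u_i)=\psi(u_i^2)=0$.
Let $\cA_0$ be the algebra of functions on $\{1,q,q^2\}$, with the state
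$\varphi_0$ given by the uniform distribution. Then $\iota_i(a):=a(u_i)$
defines a random sequence $\scrI_\Gamma$.

\begin{Lemma}\label{lem:gamma}
The sequence $\scrI_\Gamma$ has $\cM^\tail=\Cset1$ and is full
$\cM^\tail$-independent. Its distribution is preserved by every injective map
$f\colon\Nset_0\to\Nset_0$ such that
$(f(i),f(j))\in\Gamma\Leftrightarrow(i,j)\in\Gamma$ for all $i,j$.
\end{Lemma}

\begin{proof}
Let $G_I$ be the subgroup of elements supported in $I$, so that
$\cM_I\delta_0\subset\ell^2(G_I)$. Since $\bigcap_nG_{[n,\infty)}=\{0\}$, we
get $\cM^\tail\delta_0\subset\Cset\delta_0$, and faithfulness gives
$\cM^\tail=\Cset1$. For disjoint $I,J$ we have $G_I\cap G_J=\{0\}$. Hence, for
$x\in\cM_I$ and $y\in\cM_J$,
\[
\psi(xy)=\ip{x^*\delta_0}{y\delta_0}
=\ip{x^*\delta_0}{\delta_0}\ip{\delta_0}{y\delta_0}=\psi(x)\psi(y).
\]
For $f$ as stated, $e_i\mapsto e_{f(i)}$ defines an injective endomorphism of
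$G$ which preserves $\beta$, and therefore the moments \eqref{eq:moments}. This
suffices, as $\cA_0$ is spanned by the functions $z^k$ and
$\iota_i(z^k)=W_{ke_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Lemma~\ref{lem:gamma} supplies the independence and the symmetries claimed
below. The other symmetries are ruled out by the moment
\[
m(i,j):=\psi(u_iu_ju_i^*u_j^*)=q^{\beta(e_i,e_j)-\beta(e_j,e_i)}.
\]

(i) For $\Gamma=\{(i,j)\mid i<j\}$ the sequence is spreadable. It is not
exchangeable, since $m(0,1)=q$ and $m(1,0)=q^{-1}$.

(ii) For $\Gamma=\{(i,i+1)\mid i\in\Nset_0\}$ it is stationary. It is not
spreadable, since $m(0,1)=q$ and $m(0,2)=1$.

(iii) For $\Gamma=\{(0,1)\}$ it is not stationary, since $m(0,1)=q$ and
$m(1,2)=1$.
\end{proof}

\begin{Remark}
These algebras are not new. Twisted group algebras of this kind underlie the
shifts of Powers \cite{Pow88} and of Bures and Yin \cite{BY88}. The relations
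in (i) and (ii) are familiar from Gaussian representations of the braid group,
and those in (i) serve as a source of spreadable sequences in \cite{GK09}; see
also \cite{CDGR25} for the infinite noncommutative torus. Destroying
stationarity by a phase attached to one pair of indices is the idea of
\cite[Example 5.2]{Kos10}.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spreadability implies full independence over the tail algebra}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following result completes the proof of Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:spread}
If $\scrI$ is spreadable, then \eqref{eq:indep} holds for all disjoint
$I,J\subset\Nset_0$.
\end{Theorem}

Two lemmas precede the proof. Assume that $\scrI$ is spreadable, and for
$n\in\Nset_0$ consider the partial shift
\[
\theta_n(i):=
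\begin{cases}
i&\text{if }i<n,\\
i+1&\text{if }i\ge n.
\end{cases}
\]
The inner product of two monomial vectors is the value of $\psi$ on a monomial,
and $\theta_n$ is strictly increasing. So the assignment
\[
V_n\,\iota[\ii;\aaa]\Omega:=\iota[\theta_n\circ\ii;\aaa]\Omega
\]
preserves inner products. It is therefore well defined and extends to a linear
isometry $V_n$ of $\cH$. Let $P_n$ be the orthogonal projection of $\cH$ onto
$\ker(V_n-1)$.

\begin{Lemma}\label{lem:proj}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] $V_n\to1$ and $P_n\to1$ strongly as $n\to\infty$.
\item[\textup{(ii)}] For each $n$, $V_n^k\to P_n$ weakly as $k\to\infty$.
\item[\textup{(iii)}] $P_n$ and $P_{n+1}$ agree on
$\cH_{\Nset_0\setminus\{n\}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A monomial vector is fixed by $V_n$, hence by $P_n$, once $n$ exceeds its
indices. These vectors are total, and the operators are contractions.

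(ii) The map $\theta_n^k$ fixes each $i<n$ and adds $k$ to each $i\ge n$. Thus
$V_n^{k+1}=V_{n+k}V_n^k$. Let $\eta\in\cH$ and let $\xi$ be a monomial vector.
For large $k$ we have $V_{n+k}\xi=\xi$, so
\[
\ip{\xi}{V_n^{k+1}\eta}=\ip{V_{n+k}\xi}{V_{n+k}V_n^k\eta}=\ip{\xi}{V_n^k\eta}.
\]
Hence the bounded sequence $(V_n^k\eta)_k$ has a weak limit $\eta'$, and
$V_n\eta'=\eta'$. If $V_n\zeta=\zeta$, then
$\ip{\zeta}{\eta'}=\lim_k\ip{V_n^k\zeta}{V_n^k\eta}=\ip{\zeta}{\eta}$.
Therefore $\eta'=P_n\eta$.

(iii) The maps $\theta_n^k$ and $\theta_{n+1}^k$ agree at every $i\ne n$. So
$V_n^k$ and $V_{n+1}^k$ agree on $\cH_{\Nset_0\setminus\{n\}}$. Now let
$k\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:tail}
$P_0y\Omega=E(y)\Omega$ for all $y\in\cM_{\Nset_0}$.
\end{Lemma}

\begin{proof}
The vector $(y-E(y))\Omega$ is orthogonal to $\cM^\tail\Omega$, so it is enough
to show that $P_0\cH=\overline{\cM^\tail\Omega}$.

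Let $t\in\cM^\tail$. For each $n$, the vector $t\Omega$ lies in
$\cH_{[n,\infty)}$, where $V_0$ and $V_n$ agree. By Lemma~\ref{lem:proj}(i),
$V_0t\Omega=\lim_nV_nt\Omega=t\Omega$. Thus $t\Omega\in P_0\cH$.

Conversely, let $w=\iota[\ii;\aaa]$ be a monomial. Its translates
$w_k:=\iota[\theta_0^k\circ\ii;\aaa]\in\cM_{[k,\infty)}$ have norm at most
$\prod_j\|a_j\|$. So they have a cluster point $t$ in the weak operator
topology, and $t$ lies in every $\cM_{[n,\infty)}$. By
Lemma~\ref{lem:proj}(ii), $w_k\Omega=V_0^kw\Omega$ converges weakly to
$P_0w\Omega$. Hence $P_0w\Omega=t\Omega\in\cM^\tail\Omega$. As the monomial
vectors are total, $P_0\cH\subset\overline{\cM^\tail\Omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $x\in\cM^\tail\vee\cM_I$ and $y\in\cM^\tail\vee\cM_J$, and put
\[
c_n:=\ip{x^*\Omega}{P_ny\Omega}=\ip{P_nx^*\Omega}{y\Omega}.
\]
Note that $\cM^\tail\subset\cM_{[n+1,\infty)}\subset
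\cM_{\Nset_0\setminus\{n\}}$ for every $n$. So if $n\notin J$, then
$y\in\cM_{\Nset_0\setminus\{n\}}$, and $P_ny\Omega=P_{n+1}y\Omega$ by
Lemma~\ref{lem:proj}(iii). In the same way, $P_nx^*\Omega=P_{n+1}x^*\Omega$ if
$n\notin I$. Since $I$ and $J$ are disjoint, each $n$ falls under one of these
cases, and thus $c_n=c_{n+1}$ for all $n$. Lemmas~\ref{lem:proj}(i) and
\ref{lem:tail} now give
\[
\psi(xy)=\lim_{n\to\infty}c_n=c_0=\psi\big(xE(y)\big).
\]
For $t\in\cM^\tail$ we may replace $x$ by $tx$, and obtain
\[
\psi\big(tE(xy)\big)=\psi(txy)=\psi\big(txE(y)\big)=\psi\big(tE(x)E(y)\big).
\]
Choose $t=\big(E(xy)-E(x)E(y)\big)^*$. Faithfulness of $\psi$ yields
$E(xy)=E(x)E(y)$.
\end{proof}

\begin{Remark}
The sets $I=\{1,3\}$ and $J=\{2,4\}$ are used in \cite[Section 8]{Kos10} to
exhibit the obstacle caused by interlacing. Let $x$ and $y$ be monomials with
these index sets. By Lemma~\ref{lem:proj}(ii), $c_n$ arises from $\psi(xy)$ by
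moving the indices $\ge n$ of $y$ far to the right. So $c_2$ is the moment with
the separated pattern $IIJJ$, and $c_3$ is the one with the interlaced pattern
$IJIJ$. No increasing map relates these patterns. But $P_n$ is self-adjoint, so
we may move the indices $\ge n$ of $x$ instead. For both $n=2$ and $n=3$ this
gives the pattern $IJJI$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some further applications}\label{sec:outlook}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An orthogonal expansion}
Let $\scrI$ be spreadable. A vector fixed by $V_n$ lies in
$V_n\cH\subset\cH_{\Nset_0\setminus\{n\}}$, so Lemma~\ref{lem:proj}(iii) gives
$P_n\le P_{n+1}$. The differences $P_{n+1}-P_n$ are therefore mutually
orthogonal projections with sum $1-P_0$. In the language of \cite{EGK26}, their
ranges are innovation spaces of the saturation. By Lemmas~\ref{lem:proj}(iii)
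and \ref{lem:tail},
\[
\big(x-E(x)\big)\Omega=\sum_{n\in I}(P_{n+1}-P_n)x\Omega
\qquad(x\in\cM^\tail\vee\cM_I).
\]
This is the counterpart of the classical expansion of a function of independent
variables into martingale differences. It explains Theorem~\ref{thm:spread}:
centred elements with disjoint index sets occupy different summands.

\subsection{States which are not faithful}
Lemma~\ref{lem:proj} does not use faithfulness. Let $(\iota_i)_{i\in\Nset_0}$
be unital representations of a unital C*-algebra on a Hilbert space $\cH$.
Suppose that $\Omega$ is a unit vector whose state gives a spreadable
distribution, and that the monomial vectors are total. Write $x_k$ for the
monomial $x$ with all indices raised by $k$. If $w$ is a monomial with indices
below $m$, then $x_{m+k}w\Omega=V_m^kx_mw\Omega$. Hence the bounded sequence
$(x_k)$ converges weakly to a tail element $F(x)$, with $F(x^*)=F(x)^*$ and
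$F(x)w\Omega=P_mx_mw\Omega$.

Let $x,y$ be monomials with disjoint index sets, and let $v,w$ be monomials
with indices below $m$. As in the proof of Theorem~\ref{thm:spread}, the
numbers $\ip{x_m^*v\Omega}{P_ny_mw\Omega}$ are constant for $n\ge m$. Since
$P_mv\Omega=v\Omega$, it follows that
\begin{align*}
\ip{v\Omega}{F(xy)w\Omega}&=\ip{x_m^*v\Omega}{y_mw\Omega}\\
&=\ip{P_mx_m^*v\Omega}{P_my_mw\Omega}=\ip{v\Omega}{F(x)F(y)w\Omega}.
\end{align*}
So $F(xy)=F(x)F(y)$. Factorization for disjointly supported monomials thus
needs no bilateral extension in the non-faithful case either; compare
\cite[Theorem 6.3]{DR26}. We do not claim that $F$ extends to a normal
conditional expectation, which can fail in this representation
\cite[Section 2]{DR26}.

\end{document}
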